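\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ques}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}

\begin{document}
\title{Ergodic Measures in Orbit Closures and Train Tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the possible numbers of ergodic measures on laminations fully
carried by a given train track, and the possible dimensions of the cone
of invariant measures tangent to a given $GL^+(2,\R)$-orbit closure. In
both cases every value up to the symplectic bound occurs. In contrast,
the maximal number of \emph{ergodic} measures tangent to an orbit
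closure can be smaller than its rank.
\end{abstract}
\maketitle

\section{Introduction}

A minimal foliation on a surface can have several ergodic transverse
measures, but the topology of the surface limits how many. This article
is about which numbers occur when the foliation is confined to a
prescribed family.

\smallskip
For orientable foliations in genus $g$, Katok \cite{Katok} proved that
there are at most $g$ ergodic measures; see also \cite{VIET}. Sataev
\cite{Sat} showed that this is sharp, and Fickenscher \cite{Fic} showed
that it is sharp in each orientable stratum. Without orientability the
bound is $3g-3$, by Levitt \cite{levitt} (see also \cite{LM}), and Gabai
\cite{Gab} realised it.

Bestvina, Chaika and Hensel \cite{BCH} found the maximum in every
stratum. For a minimal filling lamination with $n_{\rm odd}$ odd-sided
complementary regions, put
\[
b=\begin{cases} g&\text{in the orientable case,}\\
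g-1+\tfrac12 n_{\rm odd}&\text{otherwise.}\end{cases}
\]
The same formula defines $b$ for a train track and for a stratum of
differentials. Their main theorem says that there are at most $b$
ergodic measures, and that each nonempty stratum contains a lamination
with $b$ of them. The examples come from explicit configurations of
curves. They ask whether the bound is attained in a prescribed train
track \cite[Question 1]{BCH}, and whether the corresponding bound, the
rank, is attained in every orbit closure of translation surfaces
\cite[Question 3]{BCH}. We show that the first answer is yes. The second
is yes if one counts linearly independent invariant measures, and no if
one counts ergodic ones.

\smallskip
Let $\M$ be a $GL^+(2,\R)$-orbit closure, and let $X\in\M$ have minimal
horizontal flow. Each invariant measure has a relative cohomology class,
and we call the measure \emph{tangent} to $\M$ if this class lies in the
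tangent space of $\M$. Let $d(X)$ be the dimension of the cone of tangent
measures, and $e(X)$ the number of ergodic probability measures that are
tangent. Katok's argument gives $e(X)\le d(X)\le\operatorname{rank}\M$.
Our main result is the following.

\begin{thm}\label{thm:main}
Let $\M$ be an orbit closure of rank $r$, and let $1\le k\le r$. The
surfaces $X\in\M$ which have no horizontal saddle connection and satisfy
$d(X)=k$ are dense in $\M$. In particular the maximum of $d$ on $\M$ is
exactly $r$.
\end{thm}

For strata this strengthens the theorem of \cite{BCH}. We say that a
train track $\tau$ \emph{fully carries} a minimal lamination $\lambda$ if
it carries $\lambda$ and the two have complementary regions of the same
types, counted with multiplicity. Tracks which fully carry some
lamination are called fully recurrent in \cite{Ham}.

\begin{thm}\label{thm:tracks}
\leavevmode
\begin{enumerate}
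\item In every connected component of every stratum of abelian or
quadratic differentials, and for every $1\le k\le b$, there is a dense
set of differentials whose horizontal foliation has no saddle connection
and exactly $k$ ergodic measures.
\item Let $\tau$ be a train track whose complementary regions are
polygons or once-punctured polygons, and which fully carries some
lamination. Then the numbers of ergodic measures on laminations fully
carried by $\tau$ are exactly $1,2,\dots,b$.
\end{enumerate}
\end{thm}

Question 3 of \cite{BCH} is phrased in terms of $e$. The next theorem
shows that $d$ cannot be replaced by $e$ in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:defect}
For every $r\ge2$ there is an orbit closure
$\M\subset\mathcal H(2r,2r)$ of rank $r$ such that $e(X)\le r-1$ for every
$X\in\M$ with minimal horizontal flow.
\end{thm}

\subsubsection*{Outline of proof}

Orbit closures are not classified, so we cannot build configurations of
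curves by hand. We find them by perturbation. In
Section~\ref{sec:frames} we consider \emph{frames}, which are $r$-tuples
of disjoint weighted multicurves spanning a Lagrangian in the tangent
space. We show that any one member of a frame can be exchanged for an
arbitrarily close multicurve which crosses it. The dynamical input is a
theorem of Smillie and Weiss \cite{SW}, used much as in Wright's work on
cylinder deformations \cite{CylDef}.

In Section~\ref{sec:realise} we use a convergent sequence of exchanges to
destroy all saddle connections, which gives the case $k=r$. For smaller
$k$ we twist along the multicurves discarded from the first $k$
positions. This pushes all other measures towards the span of $k$ given
ones. Building nonuniquely ergodic laminations from multicurves that
change one curve at a time, and from twists of rapidly growing order, is
a known technique \cite{Gab,LLR,BCH}. What is new is that it can be
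carried out inside an arbitrary orbit closure.

The examples for Theorem~\ref{thm:defect}, in Section~\ref{sec:cover},
are covers of a torus with one zero and $2r-1$ poles. If a foliation of
this torus has $r$ ergodic measures, then counting poles shows that one
of them is concentrated in a disk at every scale. That measure splits in
the cover, as in the skew products of Veech \cite{Vskew}. The count takes
place in a geometric version of the Rauzy graphs used in \cite{Bos,DF}.

\subsubsection*{Open questions}

We do not obtain a formula for the maximum of $e$ on a general orbit
closure. It is $g$ for a stratum of abelian differentials, and it is $1$
for the rank two example in Theorem~\ref{thm:defect}.

\begin{ques}
Does every orbit closure of rank $r$ contain a surface with
$e(X)\ge r-1$? For which orbit closures is $e(X)=r$ possible?
\end{ques}

\section{Upper Bounds}\label{sec:upper}

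In this section we fix conventions and recall the upper bound.

A translation surface $(X,\omega)$ comes with a finite nonempty set
$\Sigma$ containing the zeros of $\omega$; marked points are allowed. We
replace the stratum by a finite cover which is a manifold. By
\cite{EM,EMM}, an orbit closure $\M$ is the image of a proper immersion
of a connected manifold, given locally in period coordinates by
$V\otimes\mathbb C$ for a subspace $V\subset H^1(X,\Sigma;\R)$. We always
work on this manifold. Thus each point has a single tangent space $V$,
and $V$ is parallel along paths in $\M$. By properness, a path in the
stratum which starts in $\M$ and moves linearly in a direction of
$V\otimes\mathbb C$ stays in $\M$.

Let $p$ be the map from relative to absolute cohomology, and let
$\langle v,w\rangle$ be the intersection pairing of $p(v)$ and $p(w)$.
We choose the sign so that
$\langle\operatorname{Re}\omega,\operatorname{Im}\omega\rangle$ is the
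area. By \cite{AEM} the space $p(V)$ is symplectic. Its dimension is
$2r$, where $r$ is the \emph{rank} of $\M$.

Invariant measures for the horizontal flow are taken to be finite and to
give no mass to saddle connections. Such a measure $\mu$ corresponds to a
transverse measure, and so has a class $[\mu]\in H^1(X,\Sigma;\R)$. We
write $C(X)$ for the cone of these classes, so that $d(X)$ is the
dimension of $C(X)\cap V$.

\begin{thm}[Katok \cite{Katok}; see also \cite{VIET}]\label{thm:katok}
If the horizontal flow is minimal, then $\mu\mapsto p[\mu]$ is injective
on the linear span of the invariant measures, and its image is isotropic.
\end{thm}

Distinct ergodic measures are linearly independent, so
$e(X)\le d(X)\le r$. Injectivity also has the following consequence. If
the flow is minimal and $h$ is an affine automorphism with derivative
$\pm\mathrm{Id}$, then, with the same sign,
\begin{equation}\label{eq:sym}
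h_*\mu=\mu\quad\Longleftrightarrow\quad h^*[\mu]=\pm[\mu].
\end{equation}

\section{Frames of Multicurves}\label{sec:frames}

The goal of this section is to construct frames in an orbit closure $\M$
of rank $r$, and to show that they can be perturbed one entry at a time.

\subsection{A chart}

Surfaces which have no horizontal saddle connection and whose horizontal
flow is uniquely ergodic are dense in $\M$ by \cite{KMS}. Fix such a
surface $X_0$. Let $x,y_0\in V$ be the real and imaginary parts of its
periods, and put $S=X_0\smallsetminus\Sigma$.

Triangulate $X_0$ by saddle connections and orient the edges upwards. In
each triangle one edge is the sum of the other two, so the dual graph is
an oriented train track $\tau_0$. Its cone of weights is
\[
W=\{w\in H^1(X_0,\Sigma;\R): w(e)\ge0\text{ for every edge }e\}.
\]
We identify $w\in W$ with the oriented measured lamination on $S$ which
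it defines. The norm $|w|=\sum_e|w(e)|$ is additive on $W$. An oriented
simple closed curve $\gamma$ in $S$ has a dual class $\gamma^*$, with
$\langle v,\gamma^*\rangle=v(\gamma)$. If $\tau_0$ carries $\gamma$, then
$\gamma^*$ is its weight vector.

Let $U\subset W$ be a convex cone around $y_0$ which is open in $V$. We
take it so narrow that for $y\in U$ the periods $x+\sqrt{-1}\,y$ still
give nondegenerate triangles without horizontal edges. They define a
surface $X(y)\in\M$, whose horizontal foliation straightens to the
lamination $y$. We use the following standard facts; see \cite{PH} for
background. Arcs are essential, simple, and end in $\Sigma$.

\begin{enumerate}
\item[(L1)] The geometric intersection numbers $i(v,w)$, and
$i(w,\alpha)$ for an arc $\alpha$, are continuous in $v,w\in W$. We have
$i(v,w)\ge|\langle v,w\rangle|$. If $i(v,w)=0$, then the lamination $v+w$
is the union of $v$ and $w$, and we call $v$ and $w$ \emph{disjoint}.
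\item[(L2)] $X(y)$ is horizontally periodic if and only if $y$ is a
weighted multicurve. Its curves are then the core curves of the
cylinders. $X(y)$ has no horizontal saddle connection if and only if
$i(y,\alpha)>0$ for every arc $\alpha$. In that case $y$ is minimal and
filling, and $C(X(y))=\{w\in W:i(w,y)=0\}$.
\item[(L3)] For a carried curve $\gamma$ and $\varepsilon=\pm1$, let
$P^\varepsilon(\gamma)=\{w\in W:i(w,\gamma)=\varepsilon w(\gamma)\}$ be
the set of laminations which cross $\gamma$ only with sign $\varepsilon$.
One of the two Dehn twists about $\gamma$ acts on cohomology by
$v\mapsto v+\varepsilon v(\gamma)\gamma^*$. It drags the leaves of any
$w\in P^\varepsilon(\gamma)$ forwards along $\gamma$, so the image
lamination is carried, with weights $w+i(w,\gamma)\gamma^*$. If $w$ and
$\gamma^*$ both lie in $P^{\varepsilon'}(\gamma')$, then so does the
image.
\end{enumerate}

\subsection{Blocks}

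\begin{defin}
A \emph{block} is a weighted multicurve $\sigma=\sum t_\gamma\gamma^*\in
V$, with all $t_\gamma>0$, such that every linear combination of these
$\gamma^*$ which lies in $V$ is a multiple of $\sigma$. It is a block
\emph{of} a horizontally periodic surface $Y\in\M$ if its curves are
horizontal core curves of $Y$, oriented to the right.
\end{defin}

The classes dual to the horizontal core curves of $Y$ are linearly
independent. Their nonnegative combinations in $V$ form a polyhedral
cone, whose extreme rays are spanned by the blocks of $Y$. Hence the
imaginary part of the periods of $Y$ is a sum of blocks of $Y$. A mapping
class which preserves $V$ takes blocks to blocks.

The next lemma is a variant of the arguments in
\cite[Sections 3 and 4]{CylDef}.

\begin{lemma}\label{lem:twist}
Let $\sigma=\sum t_\gamma\gamma^*$ be a block of $Y$. There are positive
integers $n_\gamma$ and a number $c>0$ such that
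\[
\sum n_\gamma v(\gamma)\gamma^*=c\,\langle v,\sigma\rangle\,\sigma
\qquad\text{for all }v\in V.
\]
In particular, each of the functionals $v\mapsto v(\gamma)$ on $V$ is a
positive multiple of $\langle\cdot,\sigma\rangle$.
\end{lemma}

\begin{proof}
Adding $s\sigma$ to the real part of the periods shears the cylinders of
$\sigma$. This gives a path $Y_s$ in $\M$, defined for all $s$. The shears
of these cylinders form a compact torus in the stratum. By properness,
some sequence $Y_{s_n}$ with $s_n\to\infty$ converges both in the torus
and in $\M$. Follow the path between two late terms with far apart
parameters, and close it up by a short path. The monodromy of this loop
in $\M$ is a product of Dehn twists about the curves $\gamma$, all in the
same direction, with exponents $n_\gamma>0$.

This monodromy preserves $V$, so $\sum n_\gamma v(\gamma)\gamma^*\in V$
for $v\in V$. As $\sigma$ is a block, the sum equals $\phi(v)\sigma$ for
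some linear function $\phi$. Then $n_\gamma v(\gamma)=\phi(v)t_\gamma$,
and so $\langle v,\sigma\rangle=\phi(v)\sum t_\gamma^2/n_\gamma$.
\end{proof}

Let $\sigma$ be a block of some $X(y)$. Write $P^\varepsilon(\sigma)$ for
the set of $w\in V$ which lie in $P^\varepsilon(\gamma)$ for all curves
$\gamma$ of $\sigma$. By (L3) and Lemma~\ref{lem:twist}, there is a
multitwist $T$ about these curves which preserves $V$ and satisfies
\begin{equation}\label{eq:twist}
T^nw=w+nc\,i(w,\sigma)\,\sigma
\qquad\text{for }w\in P^\varepsilon(\sigma),\ n\ge0.
\end{equation}
Both the lamination and its cohomology class are transformed by this
formula.

We say that $\sigma$ is \emph{transverse on $X(y')$, with sign
$\varepsilon$}, if its curves are isotopic in $S$ to core curves of
cylinders of $X(y')$ and $\varepsilon\langle y',\sigma\rangle>0$. This is
an open condition on $y'\in U$. By Lemma~\ref{lem:twist} the horizontal
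leaves of $X(y')$ then cross all these cylinders with sign $\varepsilon$.
Thus every transverse measure on the lamination $y'$ whose class is in
$V$ lies in $P^\varepsilon(\sigma)$.

\subsection{Periodic approximation}

Smillie and Weiss proved that the closure of every orbit of the horocycle
flow $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$
contains a horizontally periodic surface \cite[Corollary 6]{SW}. That
surface may be far from the original one, but its cylinders can be
brought back to our chart.

\begin{lemma}\label{lem:approx}
For every $y\in U$ there are $y'\in U$ arbitrarily close to $y$ such that
$X(y')$ is horizontally periodic, and every horizontal core curve of
$X(y)$ is a horizontal core curve of $X(y')$.
\end{lemma}

\begin{proof}
Put $X=X(y)$. By \cite{SW} and properness, some sequence $u_{t_n}X$
converges in $\M$ to a horizontally periodic surface $Y$. For large $n$
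we may identify $Y$ topologically with $u_{t_n}X$, hence with $X$, and
this identifies the tangent spaces. The identification depends on $n$,
which we suppress from the notation.

Let $\gamma$ be the core of a horizontal cylinder of $Y$, of circumference
$\ell_\gamma$ and height $h_\gamma$. The cylinder persists on $u_{t_n}X$,
and so gives a cylinder $Z_\gamma$ on $X$ whose area tends to
$\ell_\gamma h_\gamma$. The $Z_\gamma$ have disjoint interiors, since
nonparallel cylinders which meet have cores with nonzero algebraic
intersection number. The horizontal cylinders of $X$ keep their height
and circumference under $u_t$. So, after passing to a subsequence, they
are among the $Z_\gamma$.

As $u_t$ does not change imaginary parts, $y(\gamma)\to0$. Lengths of
closed geodesics on $X$ are bounded below, so the slope
$m_\gamma=y(\gamma)/x(\gamma)$ tends to $0$. Hence $\tau_0$ carries
$\gamma$, suitably oriented, when $n$ is large. Set
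\[
y_n=\sum_\gamma\frac{\ell_\gamma h_\gamma}{x(\gamma)}\,\gamma^*.
\]
The summands do not depend on the orientations of the curves, so $y_n$ is
a weighted multicurve in $W$. Write $\sum h_\gamma\gamma^*$ as a sum of
blocks of $Y$. By Lemma~\ref{lem:twist} the ratio $\ell_\gamma/x(\gamma)$
is constant over the curves of each block. Therefore $y_n$ is a linear
combination of these blocks, and $y_n\in V$.

It remains to see that $y_n\to y$. The class $y_n$ is represented by the
closed $1$-form which equals
\[
\frac{\ell_\gamma h_\gamma}{\operatorname{area}(Z_\gamma)}
\bigl(\operatorname{Im}\omega-m_\gamma\operatorname{Re}\omega\bigr)
\]
on $Z_\gamma$ and vanishes elsewhere. These forms are uniformly bounded.
They converge in measure to $\operatorname{Im}\omega$, because the total
area of the $Z_\gamma$ tends to the area of $X$. On each triangle their
primitives, normalised at a vertex, are uniformly Lipschitz, and so
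converge uniformly to a primitive of $\operatorname{Im}\omega$. Thus
$y_n(e)\to y(e)$ for each edge $e$, and we take $y'=y_n$ with $n$ large.
\end{proof}

\subsection{Frames and exchanges}

\begin{defin}
A \emph{frame} is a tuple $z=(\sigma_1,\dots,\sigma_r)$ of pairwise
disjoint blocks in $U$ such that the $p(\sigma_j)$ are linearly
independent. A frame $z'$ is an \emph{exchange of $z$ at $j$} if it
differs from $z$ only in its $j$-th entry $\sigma_j'$, and
$\langle\sigma_j',\sigma_j\rangle\ne0$.
\end{defin}

The entries of a frame are blocks of $X(\sum\sigma_j)$, and they span a
Lagrangian in $p(V)$. The following is a local form of
\cite[Theorem 1.10]{CylDef}.

\begin{lemma}\label{lem:exist}
Frames exist.
\end{lemma}

\begin{proof}
By (L1), (L2) and unique ergodicity, $y_0$ has a neighbourhood $O\subset
U$ such that every nonzero $w\in V\cap W$ which is disjoint from a point
of $O$ lies in $U$. By Lemma~\ref{lem:approx} there are $y\in O$ with
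$X(y)$ periodic. Choose one for which the span $L\subset p(V)$ of the
blocks of $X(y)$ has maximal dimension. The space $L$ is isotropic, and
it suffices to show that $\dim L=r$.

Otherwise there is $\eta\in V$ with $p(\eta)\in L^\perp\smallsetminus L$.
By Lemma~\ref{lem:twist}, $\eta$ vanishes on all horizontal core curves
of $X(y)$. So the cylinders persist and stay horizontal on $X(y+t\eta)$
for small $t>0$. Lemma~\ref{lem:approx} gives a periodic $X(y')$ which
retains them, with $y'\in O$ and $p(y')\notin L$. Its blocks include
those of $X(y)$, and $y'$ is a sum of them. This contradicts maximality.
\end{proof}

\begin{prop}[Exchange]\label{prop:exchange}
Let $z=(\sigma_1,\dots,\sigma_r)$ be a frame.
\begin{enumerate}
\item For each $j$ there are exchanges of $z$ at $j$ arbitrarily close to
$z$.
\item Let $a\in H_1(X_0,\Sigma;\Z)$ be a class on which $V$ does not
vanish identically. There are exchanges of $z$ arbitrarily close to $z$
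with some entry nonzero on $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $y=\sum\sigma_l$ and
$H_j=\{\eta\in V:\langle\eta,\sigma_l\rangle=0\text{ for all }l\ne j\}$.
The functionals $\langle\cdot,\sigma_l\rangle$ are independent. So the
$H_j$ together span $V$, and $\langle\cdot,\sigma_j\rangle$ is nonzero on
$H_j$.

For (1), take $\eta\in H_j$ with $\langle\eta,\sigma_j\rangle\ne0$, and
apply Lemma~\ref{lem:approx} to $y+t\eta$ for small $t>0$. We get a
periodic $X(y')$ on which the $\sigma_l$ with $l\ne j$ are still
horizontal, while $\sigma_j$ is transverse with some sign $\varepsilon$.
As $y'$ is a sum of blocks of $X(y')$, one of them is a block $\beta$
such that
\begin{equation}\label{eq:beta}
\beta\in P^\varepsilon(\sigma_j),\qquad
\langle\beta,\sigma_j\rangle\ne0,\qquad
i(\beta,\sigma_l)=0\quad(l\ne j).
\end{equation}
Now twist $\beta$ about $\sigma_j$. The twist fixes every $\sigma_l$, so
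by \eqref{eq:twist}
\[
\sigma_j'=\sigma_j+\frac{\beta}{nc\,i(\beta,\sigma_j)}
\]
is a block disjoint from the $\sigma_l$ with $l\neq j$. For large $n$ it
is close to $\sigma_j$ and defines an exchange.

For (2), if some $\sigma_l(a)\ne0$, then any small exchange will do. So
assume that $\sigma_l(a)=0$ for all $l$. By the formula for $\sigma_j'$,
it is enough to find, for some $j$ and $\varepsilon$, a block $\beta$
which satisfies \eqref{eq:beta} and $\beta(a)\ne0$.

Since the $H_j$ span $V$, we can choose $j$ and $\eta$ above with
$\eta(a)\ne0$. We may then assume that $y'(a)\ne0$, so some block
$\beta_0$ of $X(y')$ has $\beta_0(a)\ne0$. If
$\langle\beta_0,\sigma_j\rangle\ne0$ we are done. Otherwise
$i(\beta_0,\sigma_j)=0$, because $\beta_0\in P^\varepsilon(\sigma_j)$.
Then $\beta_0$ is disjoint from the whole frame, which spans a
Lagrangian, so $p(\beta_0)=\sum b_l\,p(\sigma_l)$. Some $b_m$ is nonzero,
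since $\langle x,\beta_0\rangle>0$.

Repeat the construction of (1) at the index $m$, starting from the
weighted multicurve $y+s\beta_0\in U$, with $s>0$ small, in place of $y$.
On $H_m$ we have
$\langle\cdot,\beta_0\rangle=b_m\langle\cdot,\sigma_m\rangle$. So both
$\sigma_m$ and $\beta_0$ are transverse on the resulting periodic surface.
We obtain a block $\beta$ which satisfies \eqref{eq:beta} at the index $m$
and crosses $\beta_0$, with constant sign. Twisting once about $\beta_0$
gives a block $\beta+c'\beta_0$ with $c'>0$. It also satisfies
\eqref{eq:beta}, because $\beta_0$ is disjoint from the frame. At least
one of $\beta$ and $\beta+c'\beta_0$ is nonzero on $a$.
\end{proof}

\section{Realising Measures}\label{sec:realise}

In this section we pass from frames to minimal foliations, and prove
Theorems~\ref{thm:main} and~\ref{thm:tracks}.

\subsection{The maximal case}

\begin{prop}\label{prop:limit}
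Every frame $z_0$ is the start of a sequence of frames $z_m$, each an
exchange of the one before, with the first exchange at the index $1$,
which has the following properties. Let $y_m$ be the sum of the entries
of $z_m$, and let $\rho_m$ be the entry discarded in passing to
$z_{m+1}$.
\begin{enumerate}
\item The $z_m$ converge to a linearly independent tuple
$(w_1,\dots,w_r)\in U^r$, as close to $z_0$ as we wish.
\item For $y_\infty=\sum w_j$, the surface $X(y_\infty)$ has no
horizontal saddle connection, and $w_j\in C(X(y_\infty))$ for all $j$.
\item For each $m$, the block $\rho_m$ is transverse on $X(y_l)$ for all
$m<l\le\infty$, with a sign $\varepsilon_m$ independent of $l$.
\end{enumerate}
\end{prop}

(From here on $y_0$ denotes the sum of the entries of $z_0$.)

\begin{proof}
List as $a_1,a_2,\dots$ the classes in $H_1(X_0,\Sigma;\Z)$ on which $V$
does not vanish identically. Make the first exchange at the index $1$,
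and for $m\ge1$ use Proposition~\ref{prop:exchange} to choose $z_{m+1}$
with an entry which is nonzero on $a_m$. If $z_{m+1}$ is close enough to
$z_m$, then the cylinders of $\rho_m$ persist on $X(y_{m+1})$. Moreover
$\langle y_{m+1},\rho_m\rangle\ne0$ by the definition of an exchange, so
$\rho_m$ is transverse on $X(y_{m+1})$.

All these conditions are open. We take the steps so small that the
sequence converges, and that each condition, once achieved, holds for all
later frames and in the limit. This gives (1) and (3), and shows that for
each $m$ some $w_j(a_m)$ is nonzero.

By (L1) the $w_j$ are pairwise disjoint, so they are transverse measures
on the lamination $y_\infty$. A horizontal saddle connection $a$ of
$X(y_\infty)$ would have $x(a)\ne0$, so its class would be on our list.
But it would be disjoint from $y_\infty$, which gives $w_j(a)=0$ for all
$j$. This proves (2).
\end{proof}

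In particular $d(X(y_\infty))=r$.

\subsection{Intermediate values}

Let $\F$ be the closure of the set of frames in $U^r$. It is invariant
under rescaling individual entries, and the entries of any $u\in\F$ are
pairwise disjoint. Call $u\in\F$ \emph{minimal} if $X(\sum u_j)$ has no
horizontal saddle connection. Minimal tuples are dense in $\F$ by
Proposition~\ref{prop:limit}. The entries of a minimal tuple $u$ all have
the same support, and by (L2) the cone of tangent measures on it is
\[
C(u)=\{w\in V\cap W:i(w,u_1)=0\}.
\]

\begin{lemma}\label{lem:merge}
Let $z=(\sigma_1,\dots,\sigma_r)$ be a frame, $1\le k\le r$ and
$\delta>0$. There is a minimal $u\in\F$ such that $|u_j-\sigma_j|<\delta$
for $j\le k$, and every $w\in C(u)$ is within $\delta|w|$ of the cone
spanned by $\sigma_1,\dots,\sigma_k$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:limit} with $z_0=z$, so that
$\rho_0=\sigma_1$. Write $\sigma_j^m$ for the entries of $z_m$. As
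$y_\infty$ is minimal and filling, every nonzero $w\in W$ disjoint from
it crosses $\rho_0$. By (L1) and compactness there are $\kappa>0$ and an
open neighbourhood $O\subset U$ of $y_\infty$ such that
\begin{equation}\label{eq:kappa}
i(w,\rho_0)\ge\kappa|w|
\quad\text{whenever $w\in W$ is disjoint from a point of $O$.}
\end{equation}
Fix $N\ge1$ with $y_N\in O$. Let $O'\subset O$ be a neighbourhood of
$y_N$ on which each $\rho_m$ with $m<N$ stays transverse, with sign
$\varepsilon_m$.

Let $T_m$ and $c_m$ be the multitwist and the constant in
\eqref{eq:twist} for $\rho_m$ and $\varepsilon_m$. Put $P_0=V\cap W$ and
$P_m=\bigcap_{l<m}P^{\varepsilon_l}(\rho_l)$. By
Proposition~\ref{prop:limit}(3) the entries of $z_m$, including $\rho_m$,
lie in $P_m$. So by (L3) the powers of $T_m$ map $P_{m+1}$ into $P_m$. For
exponents $n_m\ge0$ to be chosen, set
$\Phi_m=T_0^{n_0}\cdots T_{m-1}^{n_{m-1}}$ and $\Phi=\Phi_N$. By induction
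on $m$, the mapping class $\Phi_m$ takes each lamination $w\in P_m$ to the
carried lamination
\begin{equation}\label{eq:Phi}
\Phi_mw=w+\sum_{l<m}n_lc_l\,i(w,\rho_l)\,\Phi_l\rho_l .
\end{equation}
In particular $\Phi_m$ maps $P_m\cap U$ into $U$.

For $j\le k$ choose an open convex cone $U_j\subset U$ around $\sigma_j$.
We take it so narrow that each $v\in U_j$ is within $\frac\delta2|v|$ of
the ray of $\sigma_j$, and within $\delta$ of $\sigma_j$ if
$|v|=|\sigma_j|$. We now choose $n_0,n_1,\dots,n_{N-1}$ in turn so that
\[
\Phi_m\sigma_j^m\in U_j\qquad\text{for all }j\le k\text{ and }m\le N .
\]
If the exchange from $z_m$ to $z_{m+1}$ is at an index greater than $k$,
put $n_m=0$. Suppose it is at $j\le k$. The other entries are unchanged
and are fixed by $T_m$, while
\[
\Phi_{m+1}\sigma_j^{m+1}=\Phi_m\sigma_j^{m+1}
+n_mc_m\,i(\sigma_j^{m+1},\rho_m)\,\Phi_m\sigma_j^m .
\]
The intersection number is positive, so this lies in $U_j$ once $n_m$ is
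large. We also require that $n_0c_0\kappa|\sigma_1|\ge2/\delta$.

Choose a minimal $u'\in\F$ so close to $z_N$ that $\sum u_j'\in O'$ and
$\Phi u_j'\in U_j$ for $j\le k$. Frames near $u'$ have their entries in
$P_N$, so $\Phi$ takes them to frames. Hence $\Phi u'\in\F$. As $\Phi$ is a
mapping class of $S$ which preserves $V$, the tuple $\Phi u'$ is minimal
by (L2), and $C(\Phi u')=\Phi\,C(u')$.

Let $w\in C(u')$. Then $w\in P_N$, so \eqref{eq:Phi} applies. Every
nonzero term of the sum lies in one of $U_1,\dots,U_k$. The norm is
additive on $W$, so the sum is within $\frac\delta2|\Phi w|$ of the cone
spanned by $\sigma_1,\dots,\sigma_k$. The term $l=0$ and \eqref{eq:kappa}
give $|w|\le\frac\delta2|\Phi w|$. So $\Phi w$ is within $\delta|\Phi w|$
of that cone. We obtain $u$ by rescaling the entries of $\Phi u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the tuples formed by the first $k$ entries of frames. Let $\F_k$
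be their closure in the open set of linearly independent tuples in $U^k$.
It is locally compact, and it is nonempty by Lemma~\ref{lem:exist}.
Impose the following countably many conditions on
$(v_1,\dots,v_k)\in\F_k$:
\begin{itemize}
\item for each arc $\alpha$, that $i(v_1,\alpha)>0$;
\item for each $n$, that every $w\in V\cap W$ with $|w|=1$ and
$i(w,v_1)=0$ has distance less than $1/n$ from the span of
$v_1,\dots,v_k$.
\end{itemize}
Each condition is open, by (L1) and compactness. Each is dense, by
Lemma~\ref{lem:merge} with $\delta$ small. By Baire's theorem some tuple
satisfies all of them.

By (L2), the surface $X(v_1)$ has no horizontal saddle connection. Its
cone of tangent measures contains $v_1,\dots,v_k$, since these are
disjoint from $v_1$, and it lies in their span. Thus $d(X(v_1))=k$. After
rescaling $v_1$, this surface is as close to $X_0$ as we like, because
$U$ can be taken arbitrarily narrow. Finally, $X_0$ was any point of a
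dense subset of $\M$.
\end{proof}

\subsection{Strata and train tracks}

\begin{proof}[Proof of Theorem~\ref{thm:tracks}]
We begin with (1). A component of a stratum of abelian differentials is
an orbit closure of rank $g$ with $V=H^1(X,\Sigma;\R)$. So $d(X)$ is the
number of ergodic measures, and Theorem~\ref{thm:main} applies.

For a component of a stratum of quadratic differentials which are not
squares, let $\M$ be the locus of orientation double covers. We take
$\Sigma$ to be the preimage of all singular and marked points. Here $V$ is
the $(-1)$-eigenspace of the covering involution. The cover has genus
$2g-1+\frac12n_{\rm odd}$, so $\M$ has rank $g-1+\frac12n_{\rm odd}=b$. By
\eqref{eq:sym}, the tangent measures are exactly the lifts of transverse
measures on the foliation downstairs. So $d(X)$ is the number of ergodic
measures of that foliation, and Theorem~\ref{thm:main} applies again.

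For (2), a fully carried lamination has the same complementary regions
and orientability as $\tau$, so the upper bound is
\cite[Theorem 1.1]{BCH}. Let $\lambda$ be fully carried by $\tau$, and
give it a transverse measure. Collapsing its complementary regions gives
a measured foliation without saddle connections, with one singular or
marked point for each region. Choose a closed transversal, and extend
each prong until it first meets the transversal. This cuts the surface
into foliated rectangles, each horizontal side of which consists of two
prong segments. Giving every segment length $1$ and every rectangle
length $2$ defines a quadratic differential $q$ with this horizontal
foliation.

Given $1\le k\le b$, use (1) to choose $q_n\to q$ in the same stratum,
with no horizontal saddle connection and with exactly $k$ ergodic
measures. Their horizontal laminations $\lambda_n$ are minimal, with
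complementary regions of the same types as those of $\lambda$. A limit of
horizontal leaves of the $q_n$ is a horizontal line of $q$. It meets the
singular set at most once, and makes an angle $\pi$ on one side there. So
it straightens to a leaf of $\lambda$. As $\lambda$ is minimal, it follows
that $\lambda_n\to\lambda$ in the Hausdorff topology.

After an isotopy of $\tau$, the lamination $\lambda$ lies in the interior
of a fibred neighbourhood of $\tau$, transverse to the ties. The same then
holds for $\lambda_n$ when $n$ is large, so $\tau$ fully carries
$\lambda_n$.
\end{proof}

\section{Measures Which Split in a Cover}\label{sec:cover}

In this section we prove Theorem~\ref{thm:defect}. Fix $r\ge2$.

\smallskip
\noindent{\bf Step 1: the orbit closure.}
Let $E$ be a torus with a quadratic differential which has one zero, of
order $2r-1$, and $2r-1$ simple poles. Such differentials exist by
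\cite{MS}. The orientation double cover $Y\to E$ is branched over all $2r$
singular points, so $Y\in\mathcal H(2r)$ has genus $r+1$. Let $E'\to E$ be
a connected unbranched double cover, and put $X=Y\times_EE'$. Then
$X\in\mathcal H(2r,2r)$ is a regular branched cover of $E$ with group
$G=(\Z/2)^2$.

Let $\M$ be a connected component of the locus of all such $X$. It is an
orbit closure, and $V$ is the pullback of the anti-invariant cohomology
of $Y$. So $\M$ has rank $r$. If the horizontal flow on $X$ is minimal,
then by \eqref{eq:sym} every tangent measure is $G$-invariant.

Suppose for a contradiction that this flow is minimal and has distinct
$G$-invariant ergodic probability measures $\mu_1,\dots,\mu_r$. Their
images $\nu_j$ on $E$ are mutually singular. So there is a continuous
$f\colon E\to\R^r$ such that $\int f\,d\nu_j$ is the $j$-th basis vector
$\mathbf e_j$. We use the maximum norm on $\R^r$. By a \emph{leaf} of $E$
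we mean the image of an orbit in $X$; thus leaves turn back at poles.

\smallskip
\noindent{\bf Step 2: the graph at scale $T$.}
Let $Z_T\subset E$ be the set of points which reach the zero within time
$T$ along a leaf. It consists of initial segments of the $2r+1$ prongs, so
it is compact and connected, with total length at most $(2r+1)T$. For
$q\notin Z_T$, let $F_T(q)$ be the average of $f$ over the leaf segment of
radius $T$ about $q$. This is continuous on the open set
$\{(q,T):q\notin Z_T\}$.

Cut the vertical leaves along $Z_T$, but not at the free endpoints of
$Z_T$, and call the pieces \emph{ties}. Collapsing the ties gives a
homotopy equivalence $\pi\colon E\smallsetminus Z_T\to\Gamma_T$ onto a
finite graph. This is the usual train track obtained by slitting along
the prongs, with dead ends at the poles. It has the following properties.
\begin{itemize}
\item Its total horizontal length is at most $(2r+1)T$, since each branch
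comes from a rectangle with both horizontal sides on $Z_T$.
\item A leaf which avoids $Z_T$ projects to a path that backtracks only
at ties containing a pole.
\item It embeds as a spine of $E\smallsetminus Z_T$, and its complement
in $E$ is connected because $Z_T$ is. So every embedded cycle of
$\Gamma_T$ is nonseparating in $E$. Moreover no two cycles are disjoint,
as two disjoint simple closed curves separate a torus.
\end{itemize}
By minimality the lengths of the ties tend to $0$ uniformly as
$T\to\infty$. A tie flows for any time less than $T$, in either direction,
without meeting the zero. Hence for large $T$ every point of $\Gamma_T$
has a neighbourhood on whose preimage $F_T$ varies by less than $1/10$.

\smallskip
\noindent{\bf Step 3: at most one essential measure.}
Define disjoint open sets
\[
A_j(T)=\{q\notin Z_T:|F_T(q)-\mathbf e_j|<1/4\}.
\]
Call $j$ \emph{essential at $T$} if $A_j(T)$ contains a loop which is not
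null-homotopic in the closed torus $E$. This is an open condition on $T$.
If $j$ is essential, then $\pi(A_j(T))$ contains an embedded cycle. For
large $T$ the sets $\pi(A_j(T))$ are pairwise disjoint by Step 2. So at
most one index is essential at $T$.

\smallskip
\noindent{\bf Step 4: counting poles.}
Let $K_j$ be the set of $q\in E$ whose leaf avoids the zero and satisfies
$|F_T(q')-\mathbf e_j|<1/10$, for all $T\ge T_0$ and all $q'$ within time
$10rT$ of $q$ along the leaf. By Birkhoff's theorem, applied forwards and
backwards, we can fix $T_0$ so that $\nu_j(K_j)>0$ for all $j$. We also
take $T_0$ large enough for Steps 2 and 3.

Let $q\in K_j$ and $T\ge T_0$. Project the leaf segment of radius $10rT$
about $q$ to $\Gamma_T$, and call its image $R$. The preimage of a small
connected neighbourhood of $R$ is a connected subset of $A_j(T)$.

Suppose that $j$ is not essential at $T$. Then $R$ contains no cycle, so
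it is a tree. The projected path has length $20rT>3(2r+1)T$, so it
backtracks at least twice. In a tree, two consecutive backtracks occur at
different points. Therefore \emph{the component of $A_j(T)$ containing
$q$ contains at least two poles.}

There are only $2r-1$ poles, so some index is essential at $T$, and by
Step 3 exactly one is. As $[T_0,\infty)$ is connected and the condition is
open, this index does not depend on $T$. Say it is $r$. Each of
$A_2(T),\dots,A_{r-1}(T)$ contains at least two poles, which leaves at
most three for $A_1(T)$. So only one component $D(T)$ of $A_1(T)$ contains
two or more poles, and $K_1\subset D(T)$ for all $T\ge T_0$.

\smallskip
\noindent{\bf Step 5: the measure $\mu_1$ is not ergodic.}
Every loop in $D(T)$ is null-homotopic in $E$, so the cover $E'\to E$ is
trivial over $D(T)$. Fix $q_0\in K_1$ and a lift of it to $E'$. Let
$s_T\colon D(T)\to E'$ be the continuous section through this lift.

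For $q\in K_1$, a path from $q_0$ to $q$ in $D(T)$ remains in $A_1(T')$ for
all $T'$ near $T$. Thus $s_T(q)$ is locally constant in $T$, hence
constant; call it $s(q)$. A leaf segment between points $q,q'\in K_1$ lies
in $D(T)$ for large $T$, by the definition of $K_1$. So its lift starting
at $s(q)$ ends at $s(q')$.

Let $B\subset X$ be the preimage of $s(K_1)\subset E'$. Let $\theta\in G$
be the deck transformation of $X\to Y$; it covers the deck transformation
of $E'\to E$. We have shown that no orbit meets both $B$ and $\theta B$.
But $\mu_1$ is $\theta$-invariant, so both sets have measure
$\nu_1(K_1)/2>0$. This contradicts the ergodicity of $\mu_1$, and proves
Theorem~\ref{thm:defect}.\qed

\begin{thebibliography}{EMM15}

\bibitem[AEM17]{AEM}
A.~Avila, A.~Eskin and M.~M\"oller.
Symplectic and isometric $SL(2,\R)$-invariant subbundles of the Hodge
bundle. \emph{J. Reine Angew. Math.}, 732:1--20, 2017.

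\bibitem[BCH25]{BCH}
M.~Bestvina, J.~Chaika and S.~Hensel.
Ergodic measures in strata. arXiv:2508.16215, 2025.

\bibitem[Bos85]{Bos}
M.~Boshernitzan.
A unique ergodicity of minimal symbolic flows with linear block growth.
\emph{J. Analyse Math.}, 44:77--96, 1985.

\bibitem[DF22]{DF}
M.~Damron and J.~Fickenscher.
The number of ergodic measures for transitive subshifts under the regular
bispecial condition. \emph{Ergodic Theory Dynam. Systems}, 42:86--140,
2022.

\bibitem[EM18]{EM}
A.~Eskin and M.~Mirzakhani.
Invariant and stationary measures for the $SL(2,\R)$ action on moduli
space. \emph{Publ. Math. IH\'ES}, 127:95--324, 2018.

\bibitem[EMM15]{EMM}
A.~Eskin, M.~Mirzakhani and A.~Mohammadi.
Isolation, equidistribution, and orbit closures for the $SL(2,\R)$ action
on moduli space. \emph{Ann. of Math.}, 182:673--721, 2015.

\bibitem[Fic14]{Fic}
J.~Fickenscher.
Self-inverses, Lagrangian permutations and minimal interval exchange
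transformations with many ergodic measures.
\emph{Commun. Contemp. Math.}, 16:1350019, 2014.

\bibitem[Gab09]{Gab}
D.~Gabai.
Almost filling laminations and the connectivity of ending lamination
space. \emph{Geom. Topol.}, 13:1017--1041, 2009.

\bibitem[Ham10]{Ham}
U.~Hamenst\"adt.
Bowen's construction for the Teichm\"uller flow. arXiv:1007.2289, 2010.

\bibitem[Kat73]{Katok}
A.~B. Katok.
Invariant measures of flows on orientable surfaces.
\emph{Dokl. Akad. Nauk SSSR}, 211:775--778, 1973.

\bibitem[KMS86]{KMS}
S.~Kerckhoff, H.~Masur and J.~Smillie.
Ergodicity of billiard flows and quadratic differentials.
\emph{Ann. of Math.}, 124:293--311, 1986.

\bibitem[Lev83]{levitt}
G.~Levitt.
\emph{Feuilletages des surfaces}. Th\`ese de doctorat d'\'etat, 1983.

\bibitem[LLR18]{LLR}
C.~Leininger, A.~Lenzhen and K.~Rafi.
Limit sets of Teichm\"uller geodesics with minimal non-uniquely ergodic
vertical foliation. \emph{J. Reine Angew. Math.}, 737:1--32, 2018.

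\bibitem[LM10]{LM}
A.~Lenzhen and H.~Masur.
Criteria for the divergence of pairs of Teichm\"uller geodesics.
\emph{Geom. Dedicata}, 144:191--210, 2010.

\bibitem[MS93]{MS}
H.~Masur and J.~Smillie.
Quadratic differentials with prescribed singularities and pseudo-Anosov
diffeomorphisms. \emph{Comment. Math. Helv.}, 68:289--307, 1993.

\bibitem[PH92]{PH}
R.~C. Penner and J.~L. Harer.
\emph{Combinatorics of train tracks}. Ann. of Math. Stud. 125, Princeton
University Press, 1992.

\bibitem[Sat75]{Sat}
E.~A. Sataev.
The number of invariant measures for flows on orientable surfaces.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 39:860--878, 1975.

\bibitem[SW04]{SW}
J.~Smillie and B.~Weiss.
Minimal sets for flows on moduli space.
\emph{Israel J. Math.}, 142:249--260, 2004.

\bibitem[Vee69]{Vskew}
W.~A. Veech.
Strict ergodicity in zero dimensional dynamical systems and the
Kronecker--Weyl theorem mod $2$.
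\emph{Trans. Amer. Math. Soc.}, 140:1--33, 1969.

\bibitem[Vee78]{VIET}
W.~A. Veech.
Interval exchange transformations.
\emph{J. Analyse Math.}, 33:222--272, 1978.

\bibitem[Wri15]{CylDef}
A.~Wright.
Cylinder deformations in orbit closures of translation surfaces.
\emph{Geom. Topol.}, 19:413--438, 2015.

\end{thebibliography}
\end{document}
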